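# Direction-dependent mean estimation: an efficient estimator with the sharp constant, and a computational barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lugosi and Mendelson constructed a mean estimator for heavy-tailed vectors whose error in each direction scales with the standard deviation in that direction. They asked whether an efficiently computable estimator can do the same. We show that the answer depends on the confidence level. With three moments, a polynomial-time estimator exists in every dimension whenever $\log(1/\delta)\lesssim(n/\log n)^{2/3}$. It also attains the Gaussian constant $\sqrt2$ in all directions at once. For $\log(1/\delta)=n^\omega$ with $3/4<\omega<1$, no polynomial-time estimator exists unless the planted sparse vector conjecture fails. The same barrier holds for covariance estimation and linear regression.

## 1. The problem and the results

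Let $X_1,\dots,X_n$ be i.i.d. copies of $X\in\mathbb R^d$, with unknown mean $\mu$ and unknown covariance $\Sigma$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma$. Write $|\cdot|$ for the Euclidean norm, and put
$$\|u\|_H^2=u^\top Hu,\qquad \sigma(u)=\|u\|_\Sigma,\qquad t_k=\sum_{i>k}\lambda_i .$$
The failure probability is $\delta=e^{-r}$, where $r$ is a positive integer. For $q>2$, let $\mathcal P(q,\kappa)$ be the class of laws satisfying
$$\|\langle X-\mu,u\rangle\|_{L_q}\le\kappa\,\sigma(u)\quad\text{for all }u.$$

Lugosi and Mendelson [2, Theorem 1] proved that, on this class and for $r\le c'n$, some estimator satisfies
$$\sqrt n\,\langle\hat\mu-\mu,u\rangle\le C\Big(\sqrt r\,\sigma(u)+\big(\textstyle\sum_{i\ge cr}\lambda_i\big)^{1/2}|u|\Big)\quad\text{for all }u\tag{1}$$
with probability $1-e^{-r}$. **They pose as an open problem whether an efficiently computable estimator achieves (1).**

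### Previous work

- Polynomial-time sub-Gaussian estimators [3, 4, 5] give the Euclidean bound $\sqrt n|\hat\mu-\mu|\lesssim\sqrt{r\lambda_1}+\sqrt{\operatorname{tr}\Sigma}$. This bound does not depend on the direction.
- Ostrovskii and Rudi [6] estimate $\Sigma$ multiplicatively under four moments when $n\gtrsim d(r+\log d)$. Such an estimate can be used to whiten the data.
- The closest result I know is by Hopkins and Tiegel [7]. For even $q$ and $\varepsilon$-corrupted data, they obtain Mahalanobis error $O(d^{1/4-1/(2q)}\varepsilon^{1-1/q})$. With $\varepsilon\asymp r/n$, this is $O(\sqrt{r/n})$ once $n\gtrsim r\sqrt d$. They need the clean sample itself to satisfy the moment condition, which forces $n\gtrsim d^2$. So when $d\asymp r$, both [6] and [7] stop at $r\lesssim\sqrt n$.
- Cherapanamjeri et al. [8] give efficient but suboptimal estimators for covariance and regression under sum-of-squares certified moments. They also give evidence of a barrier for median-of-means methods.
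- Sharp constants under finite covariance alone are studied in [9, 10, 11, 12]. Under that assumption alone, (1) is impossible [13].

### New results

Put $p=\min(q,3)$. Constants $c,C$ depend only on $q$ and $\kappa$, and may change from line to line. Running time counts real arithmetic operations, including fixed powers and eigendecompositions.

**Theorem 1.** For $1\le r\le cn$ there is an estimator, depending only on $q,\kappa,r$, with the following property. For every $d$ and every law in $\mathcal P(q,\kappa)$, with probability at least $1-e^{-r}$,
$$\sqrt n\,\langle\hat\mu-\mu,u\rangle\le\big(\sqrt{2r}+C\sqrt k\big)\sigma(u)+C\sqrt{t_k}\,|u|\tag{2}$$
for all $u\in\mathbb R^d$ and all integers $k$ with $r/\log(n/r)\le k\le r$.

If $r\le c(n/\log n)^{1-1/p}$, the estimator runs in time polynomial in $n$ and $d$.

Taking $k=r$ gives (1). If $r\to\infty$ and $r/n\to0$, the smallest admissible $k$ makes the coefficient of $\sigma(u)$ equal to $(1+o(1))\sqrt{2r}$. This is optimal already for one-dimensional Gaussians [9]. To my knowledge, the sharp constant in (2) is new even without a limit on running time.

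The lower bound uses the noisy *planted sparse vector* problem. Let $u$ be uniform on the unit sphere, and put
$$s=d^{-2},\qquad \Sigma_0=I-(1-s^2)uu^\top,\qquad b=\sqrt{(1-s^2)/\rho}.$$
One observes $m$ independent samples
$$y=\Sigma_0^{1/2}z+b\zeta u.\tag{3}$$
Here $z\sim N(0,I)$. Independently, $\zeta$ is a random sign with probability $\rho$ and is $0$ otherwise.

**Conjecture PSV.** Fix $0<a<1/2$ and $1<\nu<2-2a$. If $\rho=d^{-a+o(1)}$ and $m=d^{\nu+o(1)}$, no randomized polynomial-time algorithm finds a unit vector $\hat u$ with $|\langle\hat u,u\rangle|\ge1/3$ with probability $1-o(1)$.

This is the usual conjectured hard regime $m\ll\rho^2d^2$. Low-degree [14] and statistical-query [15] lower bounds support it. The inverse-polynomial noise $s$ excludes the known lattice algorithms for the noiseless problem [16].

**Theorem 2.** Fix $q>2$, $\kappa\ge8\sqrt q$ and $3/4<\omega<1$. Let $r=\lceil n^\omega\rceil$ and $d=\lceil r/\log n\rceil$. Suppose that for all large $n$, a randomized polynomial-time algorithm performs one of the following tasks with probability $1-e^{-r}$, for every law in $\mathcal P(q,\kappa)$ on $\mathbb R^d$.

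- **(a) Mean.** Find $\hat\mu$ with $\langle\hat\mu-\mu,v\rangle\le\sigma(v)/10$ for all $v$.
- **(b) Covariance**, for centered laws. Find a symmetric $\hat\Sigma$ with $\|\hat\Sigma-\Sigma\|_{\rm op}\le\lambda_1/10$.
- **(c) Regression** of the last coordinate on the others, for centered laws. Find $\hat v$ with $\hat v_d=1$ and $\sigma^2(\hat v)\le2\min_{v_d=1}\sigma^2(v)$.

Then Conjecture PSV is false.

For these parameters, (1) implies (a) for large $n$, whatever its constants are. So under PSV, the question of [2] has a negative answer over its full range of $r$. For $q\ge4$, tasks (b) and (c) are also statistically feasible [17, 18].

**Scope.** Theorem 1 and the reduction in Theorem 2 are unconditional. The hardness conclusion depends on PSV. I do not determine the complexity for exponents between $1-1/p$ and $3/4$.

## 2. Deflation and tools

The form of our bound is suggested by Bahmani's *deflation* [1]. He writes each function as $f=A[f]+(f-A[f])$, where the map $A$ takes at most $e^k$ values. The first part is charged at its own Chernoff rate, at level $r+k$. Only the residual pays a uniform complexity term. For Gaussian sample means this gives bounds shaped like (2). That paper does not construct robust estimators or consider computation.

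Two of our steps resemble this idea. In Section 3, a random perturbation is analogous to the map $A$, and each direction keeps its own Chernoff parameter. In Section 4, we deflate by the span of a few samples, which lets an algorithm measure the unknown residual $t_k$.

The geometry at deflation level $k$ is given by
$$A_k=\Sigma+(t_k/k)I .$$
These matrices decrease with $k$. The vector $Z=A_k^{-1/2}(X-\mu)$ has a covariance $\Gamma$ satisfying
$$\Gamma\preceq I,\qquad \operatorname{tr}\Gamma\le2k,\qquad \|\langle Z,v\rangle\|_{L_p}\le\kappa\|v\|_\Gamma.\tag{4}$$
Indeed, the first $k$ eigenvalues of $\Gamma$ sum to at most $k$, and so do the rest.

All inverses are pseudo-inverses. This is harmless because centered samples lie in the range of $\Sigma$ almost surely. Call an event **likely** if it fails with probability at most $e^{-r-3}$.

We use three published facts. In each, the $Z_i$ are i.i.d. copies of a random vector $Z$.

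**F1 (PAC-Bayes inequality; see [19]).** Let $f$ be bounded and measurable, let $\beta,x>0$, and let $g\sim N(0,I)$. With probability at least $1-e^{-x}$, for all $v$, writing $\theta=v+g/\sqrt\beta$,
$$\sum_{i\le n}\mathbb E_gf(\langle\theta,Z_i\rangle)\le n\,\mathbb E_g\log\mathbb E_Ze^{f(\langle\theta,Z\rangle)}+\frac{\beta|v|^2}2+x .$$

**F2 (Guédon–Rudelson [20], for the Euclidean ball).** If $|Z|\le R$, $p\ge2$ and $N\ge2$, then
$$\mathbb E\sup_{|v|\le1}\sum_{i\le N}|\langle Z_i,v\rangle|^p\le C_p\Big(N\sup_{|v|\le1}\mathbb E|\langle Z,v\rangle|^p+R^p\log N\Big).$$

**F3 (Talagrand [21, Theorem 3.1.1]).** Let $\mathcal E$ be a set of samples of probability at least $1/2$. With probability at least $1-4\cdot2^{-j}$, there are $z,z'\in\mathcal E$ such that $Z_i\in\{z_i,z_i'\}$ for all but at most $j$ indices.

## 3. Stable weights give the sharp bound

Call $w\in[0,1]^n$ **$L$-stable** if
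$$\sum_i(1-w_i)\le Lr,\qquad \sum_iw_i(X_i-\mu)(X_i-\mu)^\top\preceq LnA_r .$$
Put $\hat\mu_w=\sum_i w_iX_i/\sum_i w_i$. The next result shows that $L$ does not affect the leading constant.

**Proposition 3.** Let $L\ge2$ and $r\le n/(2L)$. On a likely event, $\hat\mu_w$ satisfies (2) for every $L$-stable $w$, with $C=C(q,\kappa,L)$.

*Proof.* Put $\ell=\log(n/r)>1$ and fix an admissible $k$. Let $Z_i=A_k^{-1/2}(X_i-\mu)$ and $\eta=\sqrt{k/r}\in[\ell^{-1/2},1]$. For each $h\in\{\eta,2\eta,\dots,\lceil1/\eta\rceil\eta\}$, define
$$\lambda=\frac{\sqrt{2r/n}}h,\qquad\beta=\frac{r\eta}h,\qquad\gamma=\min\{\tfrac12,Dh\eta\},\qquad D=\frac4{p-2}.$$
Since $\eta\le h\le2$,
$$\beta\ge\tfrac12\max(k,\sqrt r),\qquad \gamma r/h^2\le D\beta,\qquad\gamma r\le4D\beta,\qquad1/\gamma\le2+\ell/D.\tag{5}$$
Let $f(a)=a$ for $|a|\le\gamma$, and let $f(a)=1/\gamma$ otherwise.

*Step 1: two pointwise inequalities.* First,
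$$e^{f(a)}\le1+a+\tfrac{1+\gamma}2a^2+2e^{1/\gamma}|a/\gamma|^p.\tag{6}$$
For $|a|\le\gamma$ this follows from the Taylor series. For $|a|>\gamma$, use $\max(1,|a|)\le|a/\gamma|^p$.

Second, for every symmetric random variable $\xi$ and every $w\in[0,1]$,
$$wa\le\mathbb Ef(a+\xi)+\gamma wa^2+\gamma(1-w).\tag{7}$$
To see this, note that $f(a+\xi)+f(a-\xi)$ equals $2a$ if both arguments lie in $[-\gamma,\gamma]$. Otherwise it is at least $1/\gamma-\gamma$, which is at least $\max\{2\gamma,1/(2\gamma)\}$.

- If $|a|\le\gamma$, then $\mathbb Ef(a+\xi)\ge a\ge wa-\gamma(1-w)$.
- If $|a|>\gamma$, one argument always lies outside the interval. Hence $\mathbb Ef(a+\xi)\ge1/(4\gamma)\ge w(a-\gamma a^2)$.

*Step 2: a uniform Chernoff bound.* Let $|v|\le1$, $\|v\|_\Gamma\le h$ and $\theta=v+g/\sqrt\beta$. By (4) and Gaussian moment comparison,
$$\mathbb E\|\theta\|_\Gamma^2\le h^2+2h\eta,\qquad \mathbb E\|\theta\|_\Gamma^p\le Ch^p.$$
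So (6) gives
$$n\mathbb E_g\log\mathbb E_Ze^{f(\lambda\langle\theta,Z\rangle)}\le(1+\gamma)(r+2\beta)+Ce^{1/\gamma}\gamma^{-p}\,r\,e^{-(p-2)\ell/2}.$$
By (5), the first term is at most $r+C\beta$. The second is at most
$$Cr\ell^pe^{-(p-2)\ell/4}\le Cr/\ell\le Ck\le C\beta.$$

Apply F1 with $x=r+3+2\log r\le r+C\beta$, and take a union bound over the at most $r^2$ pairs $(k,h)$. On a likely event, for all such $k,h,v$,
$$\sum_i\mathbb E_gf(\lambda\langle\theta,Z_i\rangle)\le2r+C\beta.\tag{8}$$

*Step 3: inserting the weights.* Stability and $A_r\preceq A_k$ give $\sum_i w_i\langle v,Z_i\rangle^2\le Ln$. Sum (7) with $a=\lambda\langle v,Z_i\rangle$, and use (8) and (5):
$$\lambda\sum_iw_i\langle v,Z_i\rangle\le2r+C\beta+2L\gamma r/h^2+L\gamma r\le2r+C\beta .$$
Choose $h$ in the grid with $\|v\|_\Gamma\le h\le\|v\|_\Gamma+\eta$. Dividing by $\lambda\sqrt n$ gives
$$n^{-1/2}\sum_iw_i\langle v,Z_i\rangle\le\sqrt{2r}\,\|v\|_\Gamma+C\sqrt k .$$
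Normalizing the weights multiplies this bound by at most $1+2Lr/n$. That only changes $C$, because $\sqrt r\,(r/n)\le\sqrt{r/\ell}\le\sqrt k$.

Finally, take $v=A_k^{1/2}u/\|u\|_{A_k}$ and use
$$\sqrt k\,\|u\|_{A_k}\le\sqrt k\,\sigma(u)+\sqrt{t_k}\,|u|.$$
This gives (2). If $\|u\|_{A_k}=0$, both sides of (2) vanish. ∎

## 4. Learning the deflated geometry

Stability is defined through the unknown matrix $A_r$. We now compute a substitute for it.

Put $N=\lfloor n/2\rfloor$ and $Y_i=(X_{2i}-X_{2i-1})/\sqrt2$. These vectors are centered, have covariance $\Sigma$, and have a law in $\mathcal P(p,\sqrt2\kappa)$. Define $\alpha$ by $4\alpha=(4\kappa^2)^{-p/(p-2)}$. For $W\ge0$, the Paley–Zygmund inequality gives
$$\|W\|_{L_{p/2}}\le2\kappa^2\,\mathbb EW\quad\Longrightarrow\quad\mathbb P(W\ge\mathbb EW/2)\ge4\alpha.\tag{9}$$
Set $K=\lceil128/\alpha^2\rceil$ and $M=Kr$. Throughout, $r\le cn$ with $c$ sufficiently small.

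### 4.1 Probabilistic estimates

The first lemma uses the small-ball method of [22].

**Lemma 4.** Let $k\ge r$ and $Kk\le N'\le N$. On a likely event, every $w\in[0,1]^{N'}$ with $\sum_i(1-w_i)\le\alpha N'$ satisfies
$$\frac1{N'}\sum_{i\le N'}w_iY_iY_i^\top+\frac{t_k}kI\succeq\frac\alpha{16}A_k .$$

*Proof.* Put $Z_i=A_k^{-1/2}Y_i$ and work in the range of $A_k$. For each unit $v$ we must show
$$\frac1{N'}\sum_i w_i\langle Z_i,v\rangle^2+1-\|v\|_\Gamma^2\ge\frac\alpha{16}.$$
We may assume $\|v\|_\Gamma^2\ge1/2$. Let $\phi(a)=\min\{1,(4|a|-1)_+\}$. By (9), $\mathbb E\phi(\langle Z,v\rangle)\ge4\alpha$.

By symmetrization and contraction, the quantity
$$\sup_{|v|\le1}\Big(\mathbb E\phi(\langle Z,v\rangle)-\frac1{N'}\sum_i\phi(\langle Z_i,v\rangle)\Big)$$
has expectation at most $8\sqrt{2k/N'}\le\alpha$. By bounded differences, it exceeds $2\alpha$ with probability at most $e^{-2\alpha^2N'}\le e^{-r-3}$.

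Outside that event, at least $2\alpha N'$ indices have $|\langle Z_i,v\rangle|\ge1/4$. Their total weight is at least $\alpha N'$. ∎

Let $V=\operatorname{span}(Y_1,\dots,Y_M)$. Let $\hat t$ be the $\lceil2\alpha(N-M)\rceil$-th largest of the numbers $\operatorname{dist}(Y_i,V)^2$, for $M<i\le N$. Put $\tau=2\hat t/M$.

**Lemma 5 (empirical deflation).** On the intersection of two likely events,
$$t_M/M\le\tau\le Ct_r/r.$$

*Proof.* Let $\Pi$ be the projection onto $V^\perp$, and let $t=\operatorname{tr}(\Pi\Sigma)$. Since $\dim V\le M$, we have $t\ge t_M$.

Put $H=M^{-1}\sum_{i\le M}Y_iY_i^\top$ and $\tau_r=t_r/r$. Lemma 4 with $k=r$ and $N'=M$ gives $H+\tau_rI\succeq cA_r$. If $\tau_r=0$, this forces $t=0$. Otherwise
$$\Pi\preceq\tau_r(H+\tau_rI)^{-1}\preceq C\tau_rA_r^{-1},$$
and (4) gives $t\le Ct_r$.

Condition on $V$, and let $W=|\Pi Y_i|^2$ with $i>M$. Then $\mathbb EW=t$, and Minkowski's inequality gives the hypothesis of (9). Hence
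$$\mathbb P(W\ge t/2)\ge4\alpha,\qquad\mathbb P(W>t/\alpha)\le\alpha.$$
By Hoeffding's inequality, $t/2\le\hat t\le t/\alpha$ except with probability $2e^{-2\alpha^2(N-M)}\le e^{-r-3}$. ∎

**Lemma 6.** Let $Z_i=A_M^{-1/2}Y_i$ for $i\le N$.

(a) On a likely event there is a set $S$ with $|S|\le C_1r$ and $\sum_{i\notin S}Z_iZ_i^\top\preceq CNI$. The same holds for the $n$ vectors $A_M^{-1/2}(X_i-\mu)$.

(b) Suppose $r^{p/2}\log n\le n$. On a likely event there is a set $G$ with $|G^c|\le\alpha N/2$ such that
$$\max_{i\in G}|Z_i|\le C\sqrt r,\qquad\sup_{|v|\le1}\sum_{i\in G}|\langle Z_i,v\rangle|^p\le CN .$$

*Proof.* (a) We use Gaussian rounding and minimax, as in [4, 5]. Apply F1 with $f(a)=\min(ra^2/N,1)$, $\beta=r$ and $x=r+3$. We have $e^f\le1+2f$ and $\operatorname{tr}\Gamma\le2Kr$. By symmetry, $\mathbb E_gf(\langle\theta,z\rangle)\ge f(\langle v,z\rangle)/2$. So on a likely event,
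$$\sum_if(\langle v,Z_i\rangle)\le Cr\quad\text{for all }|v|\le1.$$

Let $H\succeq0$ have trace one, and draw $v\sim N(0,H/4)$. For each $z$, the events $|v|\le1$ and $|\langle v,z\rangle|\ge\|z\|_H/4$ hold together with probability at least $0.61-0.25>1/3$. Averaging over $v$ gives $\sum_if(\|Z_i\|_H)\le Cr$. Equivalently,
$$\min_{w\in[0,1]^N}\ \sum_i\Big(1-w_i+\frac rNw_i\|Z_i\|_H^2\Big)\le Cr .$$
The sum is affine in each of $w$ and $H$. By the minimax theorem, one $w$ works for every $H$. Take $S=\{i:w_i<1/2\}$. The proof for the $X_i$ is identical.

(b) Put $R^2=64M/\alpha$, so that $\mathbb P(|Z|>R)\le\alpha/32$. Apply F2 to $Z\mathbf 1_{|Z|\le R}$. By Markov's inequality, a sample has both of the following properties with probability at least $1/2$:

- at most $\alpha N/8$ of its points have norm above $R$;
- its other points satisfy the stated $p$-th moment bound.

Apply F3 to this set of samples, with $j=\alpha N/4$. Let $G$ consist of the indices with $Z_i\in\{z_i,z_i'\}$ and $|Z_i|\le R$. Then $|G^c|\le\alpha N/4+2\alpha N/8$, and the moment bound at most doubles. ∎

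### 4.2 The preconditioner

We use the standard filter [23]. Start with all weights equal to $1$. Given scores $s_i\ge0$ with $\sum_i w_is_i>0$, a *filter step* is the update
$$w_i\leftarrow w_i\Big(1-s_i\big/\max_{j:w_j>0}s_j\Big).$$
Each step sets at least one more weight to zero.

Call a step *safe for $G$* if $\sum_{i\in G}w_is_i\le\frac12\sum_iw_is_i$. A safe step removes at least as much weight outside $G$ as inside. So after any sequence of safe steps,
$$\sum_i(1-w_i)\le2|G^c|.\tag{10}$$

**Proposition 7.** On the intersection of at most five likely events, one can compute a matrix $B$ with
$$cA_M\preceq B\preceq CA_r.$$
If $r\le c(n/\log n)^{1-1/p}$, this takes polynomial time.

*Proof.* Work on the events of Lemma 5, Lemma 6(a), and Lemma 4 with $k=M$ and $N'=N$. Put
$$B_w=\tau I+\frac1N\sum_iw_iY_iY_i^\top.$$
By Lemmas 4 and 5,
$$B_w\succeq c(A_M+\tau I)\quad\text{whenever }\sum_i(1-w_i)\le\alpha N.\tag{11}$$
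Also $A_M+\tau I\preceq CA_r$.

*General $r$.* Consider all $0/1$ vectors $w$ with at most $C_1r$ zeros. All of them satisfy (11). By Lemma 6(a), one of them has $B_w\preceq C(A_M+\tau I)$. So exhaustive search finds a $w$ with $B_w\preceq C'B_{w'}$ for every $w'$ in the family. Any such $B_w$ is as required.

*The polynomial-time algorithm.* Now assume $r\le c(n/\log n)^{1-1/p}$. Since $p\le3$, Lemma 6(b) applies. Fix a large constant $\Lambda$. For the current weights, put $x_i=B_w^{-1/2}Y_i$ and $\hat x_j=x_j/|x_j|$. Repeat the following until neither rule applies, recomputing the $x_i$ after each step.

1. If some $j$ with $w_j>0$ has $|x_j|>\Lambda\sqrt r$, filter with $s_i=\mathbf 1_{i=j}$.
2. If, for some $x_j\ne0$, the matrix
$$\frac1N\sum_iw_i|\langle x_i,\hat x_j\rangle|^{p-2}x_ix_i^\top$$
has a unit eigenvector $v$ with eigenvalue above $\Lambda$, filter with $s_i=|\langle x_i,\hat x_j\rangle|^{p-2}\langle x_i,v\rangle^2$.

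Output $B=B_w$. This uses $O(n^2)$ eigendecompositions. Rule 2 adapts the moment contractions of Hopkins and Tiegel [7] to exponents in $(2,3]$.

*Every step is safe.* Take $G$ from Lemma 6(b), and suppose that all earlier steps were safe for $G$. By (10) and (11), $x_i=TZ_i$, where $T=B_w^{-1/2}A_M^{1/2}$ has norm at most $C$. So for large $\Lambda$, Rule 1 only selects $j\notin G$. In Rule 2,
$$s_i\le|\langle x_i,\hat x_j\rangle|^p+|\langle x_i,v\rangle|^p,$$
so $\sum_{i\in G}w_is_i\le CN\le\Lambda N/2$. Thus the next step is safe. In particular, the output satisfies (11).

*The upper bound.* Take $S$ from Lemma 6(a). For the final weights, write $\int F=N^{-1}\sum_{i\in S}w_iF_i$. This measure has mass at most $\varepsilon=C_1r/N$.

Fix a unit vector $v$ and put $a_i=\langle x_i,v\rangle$. By the definition of $B$, $\int a^2\le1$. We claim that $\int a^2\le1/2$. Suppose not. Hölder's inequality then gives
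$$J:=\int|a|^p\ge2^{-p/2}\varepsilon^{1-p/2},\qquad\int|a|^{p-1}\le\varepsilon^{(3-p)/2}.$$

Fix $j$ with $x_j\ne0$, and let $b_i=\langle x_i,\hat x_j\rangle$. The weighted AM–GM inequality gives
$$|a|^{p-1}|b|\le\tfrac{p-1}2\,a^2|b|^{p-2}+\tfrac{3-p}2\,|b|^p .$$
Rule 2 no longer applies. Testing its matrix on $v$ and on $\hat x_j$ therefore gives $\int|a|^{p-1}|b|\le\Lambda$.

Now let $z=\int|a|^{p-1}\operatorname{sgn}(a)\,x$, so that $J=\langle z,v\rangle$. Expand $|z|^2$ as a double integral. Since Rule 1 no longer applies,
$$2^{-p}\varepsilon^{2-p}\le J^2\le|z|^2\le\Lambda\int|a|^{p-1}|x|\le\Lambda^2\sqrt r\,\varepsilon^{(3-p)/2}.$$
Thus $r\varepsilon^{p-1}\ge(8\Lambda^2)^{-2}$. This is false when $r\le cn^{1-1/p}$ with $c$ small, which proves the claim.

The claim says that $N^{-1}\sum_{i\in S}w_iY_iY_i^\top\preceq B/2$. With Lemma 6(a), this gives
$$B\preceq\tau I+CA_M+B/2.$$
Hence $B\preceq CA_r$. ∎

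## 5. Proof of Theorem 1

Take $B$ from Proposition 7, and start new weights $w=(1,\dots,1)$ on $X_1,\dots,X_n$. Fix a large constant $\Lambda'$. While the matrix
$$\frac1n\sum_iw_iB^{-1/2}(X_i-\hat\mu_w)(X_i-\hat\mu_w)^\top B^{-1/2}$$
has a unit eigenvector $v$ with eigenvalue above $\Lambda'$, filter with
$$s_i=\Big(\langle B^{-1/2}X_i,v\rangle-\operatorname{median}_j\langle B^{-1/2}X_j,v\rangle\Big)^2 .$$
Output $\hat\mu_w$. If any stage is undefined, output $0$.

Let $G$ be the complement of the set that Lemma 6(a) gives for the $X_i$. Then $|G^c|\le C_1r\le n/8$. For a unit vector $v$, put $b_i=\langle B^{-1/2}(X_i-\mu),v\rangle$. Since $B\succeq cA_M$, we have $\sum_{i\in G}b_i^2\le C_2n$.

Fewer than $n/2$ indices have $b_i^2>4C_2$. So the squared median of the $b_i$ is at most $4C_2$, and $\sum_{i\in G}s_i\le10C_2n$. On the other hand, $\sum_i w_is_i>\Lambda'n$, because the weighted mean minimizes the weighted sum of squares. With $\Lambda'=20C_2$, every step is safe for $G$. By (10),
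$$\sum_i(1-w_i)\le2C_1r,\qquad\sum_{i\in G}w_i\ge n/2.$$

At termination, take any unit $v$ and let $\bar b$ be the weighted mean of the $b_i$. Then $\sum_i w_i(b_i-\bar b)^2\le\Lambda'n$, so
$$\frac n2\bar b^2\le2\sum_{i\in G}w_i(b_i-\bar b)^2+2\sum_{i\in G}b_i^2\le Cn .$$
Therefore $\sum_i w_ib_i^2\le Cn$ for every unit $v$. Since $B\preceq CA_r$, the weights are $L$-stable for a constant $L$.

Proposition 3 holds for all stable weights at once, so it applies although $w$ depends on the data. It gives (2). We used at most seven likely events, and $7e^{-r-3}<e^{-r}$. This last stage takes at most $n$ filter steps. ∎

## 6. Proof of Theorem 2

A planted instance is a rare sample from a law in $\mathcal P(q,\kappa)$. We show that it is not rare enough for an estimator with failure probability $e^{-r}$ to ignore.

In (3), take $\rho=r/(n\log^2n)$. We will use $O(n\log n)$ samples. The exponents in Conjecture PSV are then $a=(1-\omega)/\omega$ and $\nu=1/\omega$. The condition $\nu<2-2a$ is exactly $\omega>3/4$.

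Fix $u$ with $|u_d|\ge1/d$, which holds with probability $1-o(1)$.

### Change of measure

Let $Q$ be the law in (3). Let $Q_0$ be the law with the same $b$, but with
$$\mathbb P(\zeta\ne0)=\rho_0:=(s^2/b)^q<\rho.$$
If $j$ of the $n$ variables $\zeta_i$ are nonzero, the likelihood ratio of the latent variables $(z_i,\zeta_i)$ is at most $\rho_0^{-j}$. Under $Q^n$, we have $j\le2\rho n$ except with probability $e^{-\rho n/3}$. So for every event $E$, which may involve the algorithm's random choices,
$$Q^n(E)\le\rho_0^{-2\rho n}Q_0^n(E)+e^{-\rho n/3}.$$
Since $\log(1/\rho_0)=O(\log n)$, we have $\rho_0^{-2\rho n}=e^{o(r)}$. Consequently,
$$Q_0^n(E)\le e^{-r}\quad\Longrightarrow\quad Q^n(E)=o(1/n).\tag{12}$$

Under $Q_0$,
$$\Sigma_0^{-1/2}y=z+(b/s)\zeta u,\qquad\|(b/s)\zeta\|_{L_q}=s.\tag{13}$$
Each unit marginal of this vector has variance at least $1$ and $L_q$ norm at most $\sqrt q+s$. The class $\mathcal P(q,\kappa)$ is invariant under linear maps, so it contains $Q_0$.

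### Tasks (b) and (c)

The law $Q_0$ is centered, with covariance $\Sigma=I-(1-s_1^2)uu^\top$, where $s^2\le s_1^2\le2s^2$. So every unit vector $v$ satisfies
$$\langle v,u\rangle^2\ge1-\sigma^2(v).$$
Run the algorithm on $n$ planted samples. By (12), with probability $1-o(1)$ its output meets the guarantee for $Q_0$.

In case (b), a bottom unit eigenvector $\hat u$ of $\hat\Sigma$ has $\sigma^2(\hat u)\le s_1^2+1/5$.

In case (c), $\sigma^2(\hat v)\le2\sigma^2(u/u_d)\le4s^2d^2=o(1)$. Since $|\hat v|\ge1$, the vector $\hat u=\hat v/|\hat v|$ has $\sigma^2(\hat u)=o(1)$.

In both cases $|\langle\hat u,u\rangle|\ge1/3$, contradicting PSV.

### Task (a)

The mean of $Q_0$ carries no information about $u$, so we first fold the data. For a unit vector $g$, put
$$x=\operatorname{sgn}(\langle g,y\rangle)\,y,\qquad x'=\Sigma_0^{-1/2}x,\qquad e=\Sigma_0^{1/2}g/|\Sigma_0^{1/2}g|.$$

*The folded law is in the class.* Let $y\sim Q_0$. By (13), each unit marginal of $x'$ has $L_q$ norm at most $\sqrt q+s$ and $L_2$ norm at most $1+s$.

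Given $\zeta=0$, we have $x'=\operatorname{sgn}(\langle e,z\rangle)z$. This vector has mean $\sqrt{2/\pi}\,e$ and covariance $I-(2/\pi)ee^\top$. So each unit marginal of $x'$ has variance at least $(1-\rho_0)(1-2/\pi)\ge1/4$, and centered $L_q$ norm at most $4\sqrt q$. Thus the law of $x$ lies in $\mathcal P(q,8\sqrt q)$.

By Cauchy–Schwarz, we also have $|\mathbb Ex'-\sqrt{2/\pi}\,e|\le\rho_0+(1+s)\sqrt{\rho_0}=o(1)$.

*One call amplifies correlation.* Run the estimator on $n$ folded planted samples. By (12), with probability $1-o(1/n)$,
$$|\Sigma_0^{-1/2}\hat\mu-\mathbb E_{Q_0}x'|\le(1+s)/10.$$
For large $n$ this gives
$$\sqrt{\pi/2}\,\hat\mu=\Sigma_0^{1/2}(e+\xi),\qquad|\xi|\le1/6 .$$

Put $g'=g-\sqrt{\pi/2}\,\hat\mu$, and suppose that $1/d\le|\langle g,u\rangle|\le1/2$. Since $\Sigma_0^{1/2}u=su$,
$$|\langle g',u\rangle-\langle g,u\rangle|\le2s .$$
Write $\perp$ for the component orthogonal to $u$. Then $e^\perp=g^\perp/h$, where $h=|\Sigma_0^{1/2}g|$ lies in $[\,|g^\perp|,1]$. Hence
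$$|g'^\perp|\le1-|g^\perp|+\tfrac16\le1-\tfrac{\sqrt3}2+\tfrac16<\tfrac13 .$$
For large $n$ it follows that $|g'|\le2/3$, and therefore
$$\big|\langle g'/|g'|,u\rangle\big|\ge\tfrac32\big(|\langle g,u\rangle|-2s\big)\ge1.4\,|\langle g,u\rangle| .$$

*Iteration.* Let $g_0$ be the last coordinate vector. Repeat the update $g\mapsto g'/|g'|$ for $T=\lceil3\log d\rceil$ rounds, with fresh samples in each round. If $g'=0$, keep $g$. Since $1.4^T\ge d$, with probability $1-o(1)$ one of $g_0,\dots,g_T$ has $|\langle g_j,u\rangle|>1/2$.

*Selection.* Draw $n$ more planted samples. With probability $1-o(1)$, some $\zeta_i$ is nonzero and all the numbers $|\langle g_j,\Sigma_0^{1/2}z_i\rangle|$ are at most $\log n$. Then, for every $j$,
$$\Big|\max_i|\langle g_j,y_i\rangle|-b\,|\langle g_j,u\rangle|\Big|\le\log n .$$
Since $b/\log n\to\infty$, the $g_j$ that maximizes $\max_i|\langle g_j,y_i\rangle|$ has $|\langle g_j,u\rangle|\ge1/3$. This contradicts PSV. ∎
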